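# Stacky dualities for Higgs bundles via Poincaré duality on the curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_{\mathfrak g}(C)$ be the moduli stack of $\widetilde G$-Higgs bundles of arbitrary degree on a curve $C$, and let $\Gamma\subset H^1(C;Z(\widetilde G))$ be a subgroup. Derryberry proved that, away from the discriminant, the shifted Cartier dual of $\mathcal M_{\mathfrak g}(C)/\Gamma$ is $\mathcal M_{{}^L\mathfrak g}(C)/\operatorname{ann}(\Gamma)$. I give a short proof which assumes no duality theorem for Hitchin systems. Each stack is the quotient of a vector bundle by a complex of lattices, and the two complexes are dual by Poincaré–Verdier duality on $C$. The argument rests on one calculation at a branch point of the cameral cover, and this calculation is the same in all Dynkin types.

**Contents.** 1. Introduction. 2. Review of Cartier duality and Higgs bundles. 3. Duality for the stacks $\mathcal M_{\mathfrak g}(C)/\Gamma$. 4. Examples of dual pairs. A. From analytic to algebraic isomorphisms.

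## 1. Introduction

Electric–magnetic duality in gauge theory leads one to expect that the Hitchin systems of Langlands dual groups are dual torus fibrations [KW]. Away from the discriminant, Hausel and Thaddeus [HT] established this for $SL_n$ and $PGL_n$, in every degree and with the appropriate gerbes. Donagi and Pantev [DP12] proved the duality for all complex reductive groups, and Chen and Zhu [CZ] extended it to positive characteristic. A local counterpart has recently been obtained by Dhillon, Fedorov and Pantev [DFP].

Theories of class $\mathcal S$ call for a finer statement, in which a subgroup $\Gamma\subset H^1(C;Z(\widetilde G))$ replaces the choice of gauge group [GMN, Ta]. Derryberry [Der] constructed the relevant stack $\mathcal M_{\mathfrak g}(C)$ and proved that, over the complement of the discriminant,

$$\left(\frac{\mathcal M_{\mathfrak g}(C)}{\Gamma}\right)^{D}\cong\frac{\mathcal M_{{}^L\mathfrak g}(C)}{\operatorname{ann}(\Gamma)}. \tag{1.1}$$

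His proof applies the Donagi–Pantev theorem to an auxiliary reductive group. It also requires the Langlands dual of that group, a comparison of the Prym varieties of isogenous groups, the duals of several intermediate stacks, and a factor-by-factor check that two maps are transposes. The purpose of this paper is to prove (1.1), for all $\Gamma$ at once, with none of these ingredients.

The method has precedents. Donagi and Pantev already compute the lattice of a Hitchin Prym using constructible sheaves and Hodge theory, and then reach the other components and the gerbes through Hecke correspondences. Beck describes the neutral components by integral variations of Hodge structure, and interprets their Langlands duality as Verdier duality for a family of Calabi–Yau threefolds [Be, Remark 29]. The simplification here comes from keeping the whole cohomology complex, torsion included. A single duality then accounts for the abelian varieties, the components, the automorphisms, and the way these are glued together over the base.

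### 1.1. Summary of results

Section 2 collects the background. It contains the classical description of the dual of a complex torus, with a complex allowed in place of the lattice, and the standard facts about cameral covers and regular centralisers.

Section 3 contains the proof. Section 3.1 is the calculation at a branch point. In Section 3.2 I define complexes $N_\Gamma$ and compute their duals. In Section 3.3 I recall the definition of $\mathcal M_{\mathfrak g}(C)$ and show that $\mathcal M_{\mathfrak g}(C)/\Gamma$ is a vector bundle modulo $N_\Gamma$. The isomorphism (1.1) follows in Section 3.4, as Theorem 3.7.

Section 4 gives three examples, one of which recovers the Donagi–Pantev duality for semisimple groups. The body of the paper is complex analytic. Appendix A shows that the resulting isomorphism is algebraic.

### 1.2. The guiding picture

This subsection is motivation only. Suppose that $N_{\rm sc}\subset N_{\rm ad}$ are lattices in a complex vector space $V$, with finite quotient $F$. Subgroups of $F$ correspond to intermediate lattices $N$. Passing from $V/N$ to the dual torus replaces $N$ by the dual lattice, and hence replaces the subgroup by its annihilator.

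I will show that (1.1) is the same statement for complexes. The role of $F$ is played by the total cohomology of $C$ with coefficients in $Z(\widetilde G)$, and the role of the subgroup by $\Gamma\oplus H^2$. Under cup product the annihilator of $\Gamma\oplus H^2$ is $\operatorname{ann}(\Gamma)\oplus H^2$.

### 1.3. Notation and conventions

#### 1.3.1. Lie theory

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Its simply connected and adjoint groups are $\widetilde G$ and $G_{\rm ad}$. Write $\Pi_R\subset\Pi_W\subset\mathfrak h$ for the coroot and coweight lattices, and $\Lambda_R\subset\Lambda_W\subset\mathfrak h^*$ for the root and weight lattices. The map $\exp(2\pi i\,\cdot)$ identifies

$$Z:=\Pi_W/\Pi_R=Z(\widetilde G),\qquad {}^LZ:=\Lambda_W/\Lambda_R=Z(\widetilde{{}^LG}).$$

Evaluation $\Pi_W\times\Lambda_W\to\mathbb Q$ induces perfect pairings $\Pi_R\times\Lambda_W\to\mathbb Z$ and $Z\times{}^LZ\to\mathbb Q/\mathbb Z$.

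#### 1.3.2. Geometry

Let $C$ be a smooth connected projective complex curve of genus at least $2$, the setting of the duality theorems of [Der]. Fix a point $x\in C$ and a square root of $K_C$. Let

$$U=\operatorname{Hitch}_{\mathfrak g}(C)\setminus\Delta$$

be the variety of sections of $(K_C\otimes\mathfrak h)/W$ that meet the discriminant divisor transversally. **All moduli stacks are restricted to $U$.** Put $X=C\times U$, with projection $p:X\to U$.

By GAGA, the analytification of a moduli stack of bundles or Higgs bundles on $C$ is the corresponding holomorphic moduli stack. Our stacks are smooth over $U$. Outside Appendix A, I therefore regard them as stacks on the site of complex manifolds submersive over $U$, with the usual open covers.

Complexes of abelian sheaves are taken in the derived $\infty$-category, so that cones and fibres are functorial. The cone of $A\to B$ is written $B/A$. For a commutative square with rows $A\to A'$ and $B\to B'$ one has

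$$\operatorname{fib}(B/A\to B'/A')=\operatorname{fib}(B\to B')\,/\operatorname{fib}(A\to A'). \tag{1.2}$$

#### 1.3.3. Dualities

- ${}^L(-)$ is the same object formed for ${}^L\mathfrak g$. Thus ${}^L\Pi_W=\Lambda_W$.
- $N^\wedge=R\mathcal Hom(N,\mathbb Z)$.
- $\mathcal A^D=\mathcal Hom(\mathcal A,B\mathbb G_m)$ is the shifted Cartier dual.
- $\operatorname{ann}(\Gamma)\subset H^1(C;{}^LZ)$ is the annihilator of $\Gamma\subset H^1(C;Z)$ under the cup product pairing with values in $\mathbb Q/\mathbb Z$.

The annihilator in [Der] is defined using a nondegenerate pairing on $Z$. It agrees with this one once that pairing is used to identify $Z$ with ${}^LZ$.

## 2. Review of Cartier duality and Higgs bundles

### 2.1. Commutative group stacks and their duals

Following Deligne [SGA4, XVIII 1.4], I identify (strictly) commutative group stacks with complexes whose cohomology lies in degrees $-1$ and $0$. In these terms

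$$\mathcal A^D=\tau_{\le0}R\mathcal Hom(\mathcal A,\mathcal O^\times[1]).$$

**Definition 2.1.** A *derived lattice* on $U$ is a complex $N$ whose cohomology sheaves are local systems of finitely generated abelian groups, vanish outside degrees $0$ and $1$, and are finite in degree $1$.

Locally such an $N$ is a finite sum of complexes $\mathbb Z$, $\mathbb Z/n$ and $\mathbb Z/n[-1]$. The functor $(-)^\wedge$ preserves the first type and exchanges the other two. Hence $N^\wedge$ is a derived lattice and $N^{\wedge\wedge}=N$. Also $N_{\mathcal O}:=N\otimes\mathcal O$ is a vector bundle in degree $0$, with dual $N^\wedge_{\mathcal O}$.

For a subbundle $\Omega\subset N_{\mathcal O}$, define the commutative group stack

$$\mathbb T(N,\Omega)=(N_{\mathcal O}/\Omega)\,/\,N.$$

For an ordinary lattice, the next proposition is the usual description of the dual complex torus [Mu, §9].

**Proposition 2.2.** *There is an isomorphism $\mathbb T(N,\Omega)^D\cong\mathbb T(N^\wedge,\Omega^\perp)$.*

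*Proof.* Put $V=N_{\mathcal O}/\Omega$, so that $V^*=\Omega^\perp$. Every character of $V$ is $e^{2\pi i\ell}$ for a unique linear form $\ell$, so $\mathcal Hom(V,\mathcal O^\times)=\Omega^\perp$. An extension of $V$ by $\mathcal O^\times$ is a family of commutative complex Lie groups. Locally on the base we may split its Lie algebra and exponentiate, so $\mathcal Ext^1(V,\mathcal O^\times)=0$.

By the exponential sequence, $R\mathcal Hom(N,\mathcal O^\times)=N^\wedge_{\mathcal O}/N^\wedge$. Therefore

$$R\mathcal Hom(V/N,\mathcal O^\times[1])=(N^\wedge_{\mathcal O}/N^\wedge)\,\big/\,R\mathcal Hom(V,\mathcal O^\times).$$

This complex receives a map from $(N^\wedge_{\mathcal O}/N^\wedge)/\Omega^\perp=\mathbb T(N^\wedge,\Omega^\perp)$. The source lies in degrees $\le0$. The cone is $(\tau_{\ge2}R\mathcal Hom(V,\mathcal O^\times))[1]$, which lies in degrees $\ge1$. So the source is $\tau_{\le0}$ of the target. $\square$

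### 2.2. Cameral covers

Let $q:\widetilde X\to X$ be the universal cameral cover, the pullback of $K_C\otimes\mathfrak h\to(K_C\otimes\mathfrak h)/W$. Put $\tilde p=pq$.

By transversality, the branch divisor is finite étale over $U$ and $\tilde p$ is a smooth family of projective curves. The inertia group of each ramification point is generated by one root reflection $s_\alpha$ [Ng06, §4], [CZ, §2.6]. In particular the covers form a topologically locally trivial family over $U$.

The cameral curves are connected. Indeed, a homogeneous basis of $\mathbb C[\mathfrak h]$ over $\mathbb C[\mathfrak h]^W$ splits $q_*\mathcal O$ into one copy of $\mathcal O$ and negative powers of $K_C$.

An invariant form gives a $W$-equivariant isomorphism $\mathfrak h\cong\mathfrak h^*$ which matches the root hyperplanes. As in [DP12, Der], I use it to identify $U$ and $\widetilde X$ with their counterparts for ${}^L\mathfrak g$.

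For a $W$-module $M$, put $\underline M=(q_*M)^W$. This is a local system with stalk $M$ away from the branch divisor, and it has stalk $M^{s_\alpha}$ at a branch point. Since $W$ acts trivially on $Z$, reduction modulo $\Pi_R$ gives a map $r:\underline{\Pi_W}\to Z$ to the constant sheaf.

### 2.3. Regular centralisers

For a connected reductive group $G$ whose semisimple part has Lie algebra $\mathfrak g$, let $J^G\to X$ be the group scheme of regular centralisers. Let $\mathcal Higgs_G$ be the stack of $G$-Higgs bundles whose Higgs field has zero central part and has characteristic in $U$. I use the following facts from abelianisation [DG], [Ng06, §§3–4], [Ng10, §§2.3–2.4]. None of them involves the dual group.

- **(J1)** The Hitchin section identifies $\mathcal Higgs_G$ with the stack $\tau_{\le0}(Rp_*J^G[1])$ of $J^G$-torsors. This defines its group structure.
- **(J2)** $J^G$ is an open subgroup of the smooth group scheme of $W$-equivariant maps from $\widetilde X$ to the maximal torus of $G$.
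- **(J3)** The fibres of $J^{G_{\rm ad}}$ are connected.

By (J2), both $J^{\widetilde G}$ and $J^{G_{\rm ad}}=J^{\widetilde G}/Z$ have Lie algebra $\mathfrak j=(q_*\mathcal O\otimes\mathfrak h)^W$. The fibrewise exponential of a smooth commutative group is a local biholomorphism onto the union of the neutral components of the fibres. So $\exp(2\pi i\,\cdot):\mathfrak j\to J^{G_{\rm ad}}$ is surjective by (J3), and its kernel is $\underline{\Pi_W}$ by (J2). We obtain a map of exact sequences

$$\begin{array}{ccccccccc}
0&\to&\underline{\Pi_W}&\to&\mathfrak j&\to&J^{G_{\rm ad}}&\to&0\\
&&\downarrow{\scriptstyle r}&&\downarrow&&\|&&\\
0&\to&Z&\to&J^{\widetilde G}&\to&J^{G_{\rm ad}}&\to&0.
\end{array}\tag{2.1}$$

## 3. Duality for the stacks $\mathcal M_{\mathfrak g}(C)/\Gamma$

### 3.1. The calculation at a branch point

Let $\mathcal K=[\underline{\Pi_W}\xrightarrow{r}Z]$, placed in degrees $0$ and $1$. The stalks of $\underline{\Lambda_W}$ are free, so tensoring with it is exact. Evaluation gives a map of complexes

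$$\mathcal K\otimes\underline{\Lambda_W}\longrightarrow[\mathbb Q\to\mathbb Q/\mathbb Z]\simeq\mathbb Z. \tag{3.1}$$

**Lemma 3.1.** *On each curve $C\times\{\sigma\}$, $\sigma\in U$, the pairing (3.1) induces an isomorphism from $\mathcal K$ to $\mathcal K':=R\mathcal Hom(\underline{\Lambda_W},\mathbb Z)$.*

*Proof.* Away from the branch points both complexes are the local system $\underline{\Pi_R}$, and the map is the identity.

Now work on a small disc around a branch point $b$ with monodromy $s=s_\alpha$. Let $i$ and $j$ be the inclusions of $b$ and of the punctured disc. The map $\mathcal K\to\mathcal K'$ commutes with the restriction maps from both complexes to $Rj_*\underline{\Pi_R}$. The stalk of the latter at $b$ has cohomology

$$H^0=\Pi_R^s,\qquad H^1=\Pi_R/(1-s)\Pi_R .$$

It suffices to show that $H^*(\mathcal K_b)$ and $H^*(\mathcal K'_b)$ inject into these groups with the same image.

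*The stalk of $\mathcal K$.* We have $\mathcal K_b=[\Pi_W^s\to\Pi_W/\Pi_R]$. Thus $H^0=\Pi_R^s$ and $H^1=\Pi_W/(\Pi_R+\Pi_W^s)$. The restriction map on $H^1$ is induced by the connecting map of $0\to\underline{\Pi_R}\to\underline{\Pi_W}\to Z\to0$ on the punctured disc, which is $\lambda\mapsto\pm(1-s)\lambda$. It is therefore injective, with image

$$(1-s)\Pi_W\,/\,(1-s)\Pi_R .$$

*The stalk of $\mathcal K'$.* Dualise the sequence $0\to j_!j^*\underline{\Lambda_W}\to\underline{\Lambda_W}\to i_*\Lambda_W^s\to0$, using $i^!\mathbb Z=\mathbb Z[-2]$. This gives $H^0(\mathcal K'_b)=\Pi_R^s$, no cohomology above degree $2$, and an exact sequence

$$0\to H^1(\mathcal K'_b)\to\Pi_R/(1-s)\Pi_R\xrightarrow{\ e\ }\operatorname{Hom}(\Lambda_W^s,\mathbb Z)\to H^2(\mathcal K'_b)\to0 .$$

Up to sign, $e$ is evaluation. To see this, view an element of $\Lambda_W^s$ as a map $\mathbb Z\to\underline{\Lambda_W}$ on the disc. Naturality reduces the claim to the constant sheaf $\mathbb Z$, for which $e$ is the standard isomorphism $H^1(S^1;\mathbb Z)\cong\mathbb Z$.

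The subgroup $\Lambda_W^s=\ker\alpha^\vee$ is a direct summand of $\Lambda_W$. Hence $e$ is surjective, $H^2(\mathcal K'_b)=0$, and

$$H^1(\mathcal K'_b)=(\Pi_R\cap\mathbb Q\alpha^\vee)\,/\,(1-s)\Pi_R .$$

*Comparison.* The root $\alpha$ is simple for some Weyl chamber. So $\alpha(\Pi_W)=\mathbb Z$, and $\alpha^\vee$ belongs to a basis of $\Pi_R$. Since $(1-s)\lambda=\alpha(\lambda)\alpha^\vee$, we conclude that

$$(1-s)\Pi_W=\mathbb Z\alpha^\vee=\Pi_R\cap\mathbb Q\alpha^\vee .$$

The two images agree. $\square$

### 3.2. The lattices $N_\Gamma$ and their duals

Define complexes on $U$ by

$$N_{\rm sc}=Rp_*\mathcal K[1],\qquad N_{\rm ad}=Rp_*\underline{\Pi_W}[1],\qquad F=Rp_*Z[1],\qquad V=Rp_*\mathfrak j[1].$$

There is a triangle $N_{\rm sc}\to N_{\rm ad}\xrightarrow{r}F$. By topological local triviality, its terms have locally constant, finitely generated cohomology. Cup product and integration over $C$ give pairings

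$$N_{\rm ad}\otimes^{\mathbf L}{}^LN_{\rm ad}\to\mathbb Q,\qquad F\otimes^{\mathbf L}{}^LF\to\mathbb Q/\mathbb Z. \tag{3.2}$$

**Lemma 3.2.** *The complex $N_{\rm ad}$ is a derived lattice, and $V=(N_{\rm ad})_{\mathcal O}/\Omega$ for a subbundle $\Omega$. Under the first pairing in (3.2), $\Omega^\perp={}^L\Omega$.*

*Proof.* Taking $W$-invariants is exact over $\mathbb Q$. Hence

$$N_{\rm ad}\otimes\mathbb C=(R\tilde p_*\mathbb C\otimes\mathfrak h)^W[1],\qquad V=(R\tilde p_*\mathcal O\otimes\mathfrak h)^W[1].$$

The cameral curves are connected and $\mathfrak h^W=0$, so both complexes lie in degree $0$. Integrally, $N_{\rm ad}$ lies in degrees $-1$ to $1$, and $\mathcal H^{-1}(N_{\rm ad})=(\Pi_W)^W=0$. Thus it is a derived lattice.

Consider the Hodge sequence

$$0\to\tilde p_*\Omega^1_{\widetilde X/U}\to R^1\tilde p_*\mathbb C\otimes\mathcal O\to R^1\tilde p_*\mathcal O\to0 .$$

Its first term is its own annihilator under cup product. Tensor the sequence with $\mathfrak h$, respectively $\mathfrak h^*$, and take $W$-invariants. This gives subbundles $\Omega$ and ${}^L\Omega$, with quotients $V$ and ${}^LV$, which are exact annihilators for the cup product on the cameral curves. That cup product is $|W|$ times the pairing (3.2). $\square$

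The complex $E=R\Gamma(C;\mathbb Z)[1]$ has free cohomology groups. Such complexes split, and maps between them are determined by their effect on cohomology. So

$$E=\mathbb Z[1]\oplus H^1(C;\mathbb Z)\oplus\mathbb Z[-1],$$

and Poincaré duality pairs the two outer summands with each other and the middle summand with itself. Tensoring with $Z$ gives a splitting of the constant complex $F$:

$$F=Z[1]\oplus H^1(C;Z)\oplus Z[-1]. \tag{3.3}$$

The second pairing in (3.2) is the product of Poincaré duality on $E$ with the pairing of $Z$ and ${}^LZ$. It is therefore perfect, and it pairs the summands of $F$ and ${}^LF$ in the same pattern.

**Definition 3.3.** For a subgroup $\Gamma\subset H^1(C;Z)$, put

$$F_\Gamma=\Gamma\oplus Z[-1],\qquad N_\Gamma=\operatorname{fib}(N_{\rm ad}\to F/F_\Gamma).$$

The complex $F/F_\Gamma=Z[1]\oplus H^1(C;Z)/\Gamma$ has finite cohomology in degrees $-1$ and $0$. So $N_\Gamma$ is a derived lattice, and $(N_\Gamma)_{\mathcal O}=(N_{\rm ad})_{\mathcal O}$. By (1.2) we also have $N_\Gamma=N_{\rm sc}/(F_\Gamma[-1])$, and hence $N_\Gamma/N_{\rm sc}=F_\Gamma$.

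**Proposition 3.4.** *There are isomorphisms*

$$N_{\rm sc}\cong({}^LN_{\rm ad})^\wedge,\qquad N_\Gamma\cong({}^LN_{\operatorname{ann}(\Gamma)})^\wedge,$$

*both given over $\mathbb Q$ by the first pairing in (3.2).*

*Proof.* The pairing (3.1) and integration over $C$ give a map of triangles on $U$:

$$\begin{array}{ccccc}
N_{\rm sc}&\to&N_{\rm ad}&\to&F\\
\downarrow{\scriptstyle\phi}&&\downarrow&&\downarrow\\
({}^LN_{\rm ad})^\wedge&\to&R\mathcal Hom({}^LN_{\rm ad},\mathbb Q)&\to&R\mathcal Hom({}^LN_{\rm ad},\mathbb Q/\mathbb Z).
\end{array}$$

Poincaré–Verdier duality [KS, Ch. III] says that, for any sheaf $\mathcal L$ on $C$, integration gives an isomorphism

$$R\Gamma(C;R\mathcal Hom(\mathcal L,\mathbb Z))[2]\cong R\operatorname{Hom}(R\Gamma(C;\mathcal L),\mathbb Z).$$

Take $\mathcal L=\underline{\Lambda_W}$. By proper base change and Lemma 3.1, $\phi$ is an isomorphism on every stalk, and hence an isomorphism.

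Since ${}^LF$ is finite, the second pairing in (3.2) identifies $F[-1]$ with $R\mathcal Hom({}^LF,\mathbb Q/\mathbb Z)[-1]=({}^LF)^\wedge$. The right vertical arrow above is this same pairing composed with ${}^Lr$. So the diagram identifies the connecting map $F[-1]\to N_{\rm sc}$ with

$$({}^Lr)^\wedge:({}^LF)^\wedge\to({}^LN_{\rm ad})^\wedge.$$

Put $\Gamma'=\operatorname{ann}(\Gamma)$. The quotient ${}^LF/{}^LF_{\Gamma'}={}^LZ[1]\oplus H^1(C;{}^LZ)/\Gamma'$ has Pontrjagin dual $Z[-1]\oplus\Gamma=F_\Gamma$. Because the pairing respects the splittings (3.3), the map $F_\Gamma[-1]\to F[-1]$ is identified with $({}^LF/{}^LF_{\Gamma'})^\wedge\to({}^LF)^\wedge$. Therefore

$$N_\Gamma=N_{\rm sc}/(F_\Gamma[-1])\cong({}^LN_{\rm ad})^\wedge\big/({}^LF/{}^LF_{\Gamma'})^\wedge=({}^LN_{\Gamma'})^\wedge.\qquad\square$$

### 3.3. Construction and uniformisation of $\mathcal M_{\mathfrak g}(C)$

I first recall the construction of [Der, §§3.2, 3.5]. Choose an embedding $\tau:Z\to T$ into a torus. (Only certain embeddings are allowed in [Der], but any will do here.) Put

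$$\widetilde G_\tau=(\widetilde G\times T)/Z,\qquad T'=T/Z,$$

where the first quotient identifies the two copies of $Z$. Let $Y\subset Y'$ be the cocharacter lattices of $T$ and $T'$, so that $Y'/Y\cong Z$.

The projection $\widetilde G_\tau\to T'$ induces a map $\partial:\mathcal Higgs_{\widetilde G_\tau}\to\mathcal Bun_{T'}$. The line bundle $\mathcal O(x)$ gives maps $Y\to\mathcal Bun_T$ and $Y'\to\mathcal Bun_{T'}$.

**Definition 3.5** (Derryberry)**.** Set

$$\mathcal M_{\mathfrak g}(C)=\big(\mathcal Higgs_{\widetilde G_\tau}\times_{\mathcal Bun_{T'}}Y'\big)\big/\,Y,$$

where $Y$ acts through $\mathcal Bun_T$. A class in $H^1(C;Z)$ acts on $\mathcal M_{\mathfrak g}(C)$ by twisting with the corresponding $Z$-torsor, rigidified by a trivialisation at $x$.

For $\widetilde G=SL_n$ and $\widetilde G_\tau=GL_n$, this stack classifies trace-free Higgs bundles with determinant $\mathcal O(dx)$, where $d$ is taken modulo $n$.

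**Proposition 3.6.** *There is an isomorphism $\mathcal M_{\mathfrak g}(C)/\Gamma\cong V/N_\Gamma=\mathbb T(N_\Gamma,\Omega)$.*

*Proof.* By (2.1), $J^{\widetilde G}=\mathfrak j/\mathcal K$, and the inclusion $Z\to J^{\widetilde G}$ is the map $\underline{\Pi_W}/\mathcal K\to\mathfrak j/\mathcal K$. Hence

$$\mathcal P:=Rp_*J^{\widetilde G}[1]=V/N_{\rm sc},$$

and the natural map $F\to\mathcal P$ is $N_{\rm ad}/N_{\rm sc}\to V/N_{\rm sc}$. Since $F_\Gamma=N_\Gamma/N_{\rm sc}$, we get $\mathcal P/F_\Gamma=V/N_\Gamma$. It remains to show that $\mathcal M_{\mathfrak g}(C)/\Gamma=\mathcal P/F_\Gamma$. The two summands of $F_\Gamma$ account for the two parts of Definition 3.5.

*The summand $Z[-1]$.* As $T$ is central, $J^{\widetilde G_\tau}=(J^{\widetilde G}\times T)/Z$. So there is a map of exact sequences

$$\begin{array}{ccccccccc}
0&\to&Z&\to&T&\to&T'&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
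0&\to&J^{\widetilde G}&\to&J^{\widetilde G_\tau}&\to&T'&\to&0.
\end{array}$$

Apply $Rp_*[1]$. Proposition 3.4 shows that $N_{\rm sc}$ is a derived lattice, so $\mathcal P$ lies in degrees $\le0$. The same holds for the two tori, because $R^2p_*\mathcal O^\times=0$, and hence for $J^{\widetilde G_\tau}$. Thus no truncation is needed in (J1) or in the fibre product of Definition 3.5, and $\operatorname{fib}(\partial)=\mathcal P$. By (1.2),

$$\mathcal M_{\mathfrak g}(C)=\operatorname{fib}\big(\mathcal Higgs_{\widetilde G_\tau}/Y\to\mathcal Bun_{T'}/Y'\big)=\mathcal P\big/\operatorname{fib}(Y\to Y').$$

The last quotient is taken along the composite

$$Z[-1]=\operatorname{fib}(Y\to Y')\longrightarrow\operatorname{fib}(\mathcal Bun_T\to\mathcal Bun_{T'})=F\longrightarrow\mathcal P .$$

The exponential sequences of $T$ and $T'$ give Chern class maps $\mathcal Bun_T\to Y\otimes E[1]$ and $\mathcal Bun_{T'}\to Y'\otimes E[1]$. On fibres these induce the identification $F=(Y'/Y)\otimes E$. So the first arrow above is obtained from $c_1(\mathcal O(x)):\mathbb Z[-1]\to E$ by tensoring with $Z$. As $\mathcal O(x)$ has degree one, this is the inclusion of the last summand of (3.3).

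*The summand $\Gamma$.* The group $H^1(C;Z)$ acts through the map $H^1(C;Z)\to F$ given by torsors trivialised at $x$. This map is constant over $U$, so we may compute its three components as maps of complexes of abelian groups.

- The component in $Z[1]$ is restriction to $x$, and the trivialisation makes it zero.
- The component in $H^1(C;Z)$ is the identity.
- The component in $Z[-1]$ is zero for degree reasons.

Therefore $\mathcal M_{\mathfrak g}(C)/\Gamma=\mathcal P/(\Gamma\oplus Z[-1])=\mathcal P/F_\Gamma$. $\square$

### 3.4. Dualising $\mathcal M_{\mathfrak g}(C)/\Gamma$

**Theorem 3.7** ([Der, §3.5])**.** *Let $\mathfrak g$ be semisimple and let $\Gamma\subset H^1(C;Z(\widetilde G))$ be any subgroup. There is an isomorphism of algebraic commutative group stacks over $\operatorname{Hitch}_{\mathfrak g}(C)\setminus\Delta$,*

$$\left(\frac{\mathcal M_{\mathfrak g}(C)}{\Gamma}\right)^{D}\cong\frac{\mathcal M_{{}^L\mathfrak g}(C)}{\operatorname{ann}(\Gamma)} .$$

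*In particular,*

$$\left(\frac{\mathcal M_{\mathfrak g}(C)}{H^1(C;Z(\widetilde G))}\right)^D\cong\mathcal M_{{}^L\mathfrak g}(C).$$

*Proof.* In the analytic category we have

$$\left(\frac{\mathcal M_{\mathfrak g}(C)}{\Gamma}\right)^{D}\cong\mathbb T(N_\Gamma,\Omega)^D\cong\mathbb T(N_\Gamma^\wedge,\Omega^\perp)\cong\mathbb T({}^LN_{\operatorname{ann}(\Gamma)},{}^L\Omega)\cong\frac{\mathcal M_{{}^L\mathfrak g}(C)}{\operatorname{ann}(\Gamma)} .$$

The first and last isomorphisms are Proposition 3.6. The second is Proposition 2.2, and the third is Proposition 3.4 together with Lemma 3.2. The composite is algebraic by Lemma A.1 and Proposition A.3. $\square$

**Corollary 3.8.** *Suppose that $\widetilde G$ is identified with $\widetilde{{}^LG}$, as it is when $\mathfrak g$ is simply laced, and that $\Gamma=\operatorname{ann}(\Gamma)$. Then $\mathcal M_{\mathfrak g}(C)/\Gamma$ is self-dual, with the bases identified as in Section 2.2.* $\square$

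**Remark 3.9.** The Fourier–Mukai equivalences of [Der, §3.6] are deduced from Theorem 3.7, and that deduction is unchanged.

## 4. Examples of dual pairs

**Example 4.1** (The gerbe of liftings)**.** Take $\Gamma=H^1(C;Z)$, so that $N_{\rm ad}/N_\Gamma=Z[1]$. By Proposition 3.6, $\mathcal M_{\mathfrak g}(C)/\Gamma$ is the fibre of a map

$$\mathcal Higgs_{G_{\rm ad}}=V/N_{\rm ad}\to Z[2].$$

By (2.1), this map is the obstruction to lifting a $J^{G_{\rm ad}}$-torsor to $J^{\widetilde G}$ at the point $x$. Theorem 3.7 thus says that the gerbe of such liftings is dual to $\mathcal M_{{}^L\mathfrak g}(C)$. For $\mathfrak{sl}_n$ this is the exchange of degrees and gerbes found in [HT].

**Example 4.2** (Semisimple Langlands dual groups)**.** Let $G=\widetilde G/Z'$, so that ${}^LG=\widetilde{{}^LG}/Z'^{\perp}$. Since $J^G=J^{\widetilde G}/Z'$, we have

$$\mathcal Higgs_G=\mathcal P/(E\otimes Z')=V/N',\qquad N'=\operatorname{fib}\big(N_{\rm ad}\to E\otimes(Z/Z')\big).$$

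The complex $N'$ is a derived lattice, because $N'/N_{\rm sc}$ and $N_{\rm ad}/N'$ are finite and lie in degrees $-1$ to $1$. The complexes $E\otimes Z'$ and $E\otimes Z'^{\perp}$ are exact annihilators under (3.2). Using them in place of $F_\Gamma$ and ${}^LF_{\operatorname{ann}(\Gamma)}$ in the proof of Proposition 3.4 gives

$$\mathcal Higgs_G^{\,D}\cong\mathcal Higgs_{{}^LG}.$$

This is the duality of [DP12, Theorem B], without its further assertion about Hecke operators.

**Example 4.3** (Types B and C)**.** The proof of Lemma 3.1 shows that $H^1(\mathcal K_b)\cong\mathbb Z/\alpha(\Pi_R)$. For $\mathfrak{sp}_{2n}$ we have $\Pi_R=\mathbb Z^n$, and a long root $\alpha=2e_k$ gives $\mathbb Z/2$. This is the component group of the regular centraliser at $b$, and it is the reason that $Sp_{2n}$ and $SO_{2n+1}$ are exceptional cases in [DP12]. The complex $\mathcal K$ retains this group, whereas the sheaf $\underline{\Pi_R}$ does not. That is why no separate case arose above.

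## Appendix A. From analytic to algebraic isomorphisms

In this appendix stacks are algebraic and the topology is étale. Say that a commutative group stack $\mathcal A$ over $U$ is *of abelian type* if $K=\mathcal H^{-1}(\mathcal A)$ is finite étale and $\mathcal H^0(\mathcal A)$ is an extension of a finite étale group $Q$ by an abelian scheme $A$. These are special cases of the stacks studied in Arinkin's appendix to [DP08] and in [CZ, Appendix A]. Their local structure is known, and I include a proof for completeness.

I use two comparison theorems.

- Over a smooth complex variety, every holomorphic homomorphism of abelian schemes is algebraic [Del, 4.4.3].
- Étale and analytic cohomology of such a variety agree for finite locally constant coefficients [SGA4, XI 4.4]. They therefore agree for bounded complexes with such cohomology sheaves.

**Lemma A.1.** *The stack $\mathcal M_{\mathfrak g}(C)/\Gamma$ is of abelian type.*

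*Proof.* By [CZ, Proposition 2.6.1(3)], $\mathcal H^{-1}(\mathcal Higgs_{\widetilde G})$ is of multiplicative type, and $\mathcal H^0(\mathcal Higgs_{\widetilde G})$ is an extension of a locally constant group by an abelian scheme. The first group is finite, since by (J2) it lies in the $W$-invariants of the maximal torus. The component group is $\mathcal H^1(N_{\rm sc})$, which is also finite.

The map $\partial$ is smooth, because $\operatorname{Lie}J^{\widetilde G_\tau}\to\operatorname{Lie}T'$ splits. It is surjective by the proof of Proposition 3.6. Hence $\mathcal M_{\mathfrak g}(C)$ is an extension of $Y'/Y=Z$ by $\mathcal Higgs_{\widetilde G}$. Such an extension is of abelian type, and so is its quotient by the finite group $\Gamma$. $\square$

**Lemma A.2.** *A stack $\mathcal A$ of abelian type is étale locally $K[1]\oplus A\oplus Q$. Its dual is of abelian type, and $(\mathcal A^D)^{\rm an}=(\mathcal A^{\rm an})^D$.*

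*Proof.* We may assume that $K$ and $Q$ are constant. A two-term free resolution of $Q$ gives $\mathcal Ext^2(Q,K)=0$. It also gives $\mathcal Ext^1(Q,A)=0$, since $A$ is divisible.

Let $n$ kill $K$. Multiplication by $n$ on $A$ gives $\mathcal Ext^1(A,K)=\mathcal Hom(A[n],K)$ and an exact sequence

$$0\to\mathcal Hom(A[n],K)\to\mathcal Ext^1(A[n],K)\to\mathcal Ext^2(A,K)\to0 .$$

The first two terms are finite locally constant of the same order, so $\mathcal Ext^2(A,K)=0$. Thus $\mathcal A$ splits locally.

In either topology, the duals of the three summands are the character group of $K$, the dual abelian scheme of $A$, and the classifying stack of the character group of $Q$. This proves the remaining claims. $\square$

**Proposition A.3.** *Let $\mathcal A$ and $\mathcal B$ be of abelian type. Every isomorphism $\psi:\mathcal A^{\rm an}\to\mathcal B^{\rm an}$ of commutative group stacks over $U$ is algebraic. By Lemma A.2, so is every isomorphism $(\mathcal A^{\rm an})^D\to\mathcal B^{\rm an}$.*

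*Proof.* Write $K',A',Q'$ for the constituents of $\mathcal B$. The map $f:A\to A'$ induced by $\psi$ is algebraic, by the first comparison theorem. On the small étale site of $U$, let $\mathcal I_f$ be the stack of homomorphisms $\mathcal A\to\mathcal B$ that induce $f$, and let $\mathcal I_0$ be the stack of those that induce $0$.

By Lemma A.2, a homomorphism is locally a $3\times3$ matrix. So $\mathcal I_f$ is locally nonempty and is a torsor under $\mathcal I_0$. Locally, $\mathcal I_0$ is the product of the eight entries other than $A\to A'$.

The only nonzero entries among these that involve an abelian scheme are $\mathcal Hom(Q,A')$ and $\mathcal Ext^1(A,K')=\mathcal Hom(A[n],K')$, where $n$ kills $K'$. The others involve only finite groups. Hence $\mathcal I_0$ has finite locally constant cohomology sheaves. The same computation holds analytically, so the formation of $\mathcal I_0$ and $\mathcal I_f$ commutes with analytification.

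Now $\psi$ trivialises the torsor $\mathcal I_f$ analytically. By the second comparison theorem for $H^1(U;\mathcal I_0)$, this torsor has an algebraic section. By the same theorem for $H^0(U;\mathcal I_0)$, we may choose the section so that its analytification is isomorphic to $\psi$. It induces isomorphisms on $K$, $A$ and $Q$, so it is an isomorphism. $\square$
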